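\documentclass[a4paper,11pt]{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\Area}{\operatorname{Area}}

\title{Bounds for the number of algebraic roots and irreducible factors of fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lenstra bounded the number of roots of degree at most $d$ of a rational polynomial with $t+1$ terms by a function of $t$ and $d$ that is exponential in $d$. We show that over function fields of characteristic zero the dependence on $d$ is polynomial. Up to constant multiples there are at most $(t+1)^{19t}d^2$ such roots, for arbitrary coefficients and exponents. When consecutive exponents differ by more than $(t+1)^{11t^2}d^2$, there are at most $t$, which is sharp. For polynomials that are sparse in all their variables the dependence on $d$ disappears: a complex polynomial with $t+1$ terms has at most $\frac43t(t-1)$ irreducible factors other than monomials and binomials, whatever its degree and its number of variables. Over $\Q$ we obtain a bound polynomial in $d$ conditionally on a weak uniform $abc$ conjecture for sums of several terms.
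\end{abstract}

\section{Introduction}\label{sec-intro}

\begin{defn}\label{def1}
Let $k$ be an algebraically closed field of characteristic zero, and let $K$ be $k(x_1,\ldots,x_n)$ with $n\geq1$, or $\Q$. Two elements of $\Kb^\ast$ are {\em proportional} if their quotient lies in $k$ in the first case, or is a root of unity in the second. For $t,d\geq1$, let $A(t,d,K)$ be the least upper bound for the size of a set of pairwise non-proportional elements of $\Kb^\ast$, each of degree at most $d$ over $K$, on which some non-zero polynomial of $\Kb[y]$ with at most $t+1$ terms vanishes.
\end{defn}

The binomials $y^m-x_1^m$ show that proportional roots have to be identified if a function field is to admit any bound at all. Multiplicities cost at most a factor $t$, because in characteristic zero a non-zero root of a polynomial with $t+1$ terms has order at most $t$. If $f=a_0y^{\alpha_0}+\cdots+a_ty^{\alpha_t}$, with $\alpha_0<\cdots<\alpha_t$ and all $a_j\neq0$, the numbers $\alpha_j-\alpha_{j-1}$ are called the {\em gaps} of $f$.

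\bigskip

The model for all such bounds is Descartes' rule of signs, which allows $f$ at most $t$ positive roots. H.W.~Lenstra~\cite{Lenstra} found a $p$-adic counterpart, and deduced that a polynomial in $\Q[y]$ with $t+1$ terms has
\begin{equation}\label{eq-lenstra}
O\big(t^2\,2^d\,d\,\log(2dt)\big)
\end{equation}
non-zero roots of degree at most $d$. Using generalized Vandermonde determinants, M.~Avenda\~no and T.~Krick~\cite{AK} sharpened the local bound to $(t^2-t+1)(q-1)$ for a $p$-adic field with residue field of size $q$ and ramification index less than $p-t$. They also showed that $(2t-1)(q-1)$ roots can occur when $p$ is odd.

The factor $2^d$ in~(\ref{eq-lenstra}) is the size of a residue field. It cannot be removed from the local problem, since $y^{q-1}-1$ splits completely. Globally, roots of unity only account for a quantity of order $d^2$, so one asks whether a bound polynomial in $d$ holds. Over $\C(x)$ the local method does not even give finiteness, as the residue fields contain all roots of unity. Our first result settles the question for function fields.

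\begin{thm}\label{thm-roots}
Let $K=k(x_1,\ldots,x_n)$. Then
$$A(t,d,K)\leq (t+1)^{19t}\,d^2.$$
\end{thm}

The coefficients are allowed to lie in $\Kb$, so the theorem applies to an extension of $K$ of degree $\gamma$, with $\gamma d$ in place of $d$. For trinomials, precise information on factors over function fields is due to A.~Schinzel~\cite{Schinzel}. For general $t$ we know of no earlier proof that $A(t,1,\C(x))$ is finite. When the gaps are large, we recover exactly the bound of Descartes.

\begin{thm}\label{thm-sharp}
Let $K=k(x_1,\ldots,x_n)$, and let $f\in\Kb[y]$ have $t+1$ terms and all its gaps larger than $(t+1)^{11t^2}d^2$. Then the multiplicities of any pairwise non-proportional roots of $f$ in $\Kb^\ast$, of degree at most $d$ over $K$, add up to at most $t$.
\end{thm}

Characteristic zero is essential here: additive polynomials over $\mathbb F_q(x)$ have exponentially many roots in terms of $t$, see~\cite{Poonen}.

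\bigskip

Suppose now that the coefficients are sparse too, so that $f$ is a fewnomial in several variables. Its factors of bounded degree have been studied by means of heights~\cite{AKS} and of Wronskians~\cite{Grenet}, with estimates that grow with the degree of the factors. The recent bound of~\cite{CS} on the number of factors depends on the individual degrees of $f$. The next result needs no assumption on degrees.

\begin{thm}\label{thm-factors}
A non-zero polynomial in $k[x_1,\ldots,x_n]$ with at most $t+1$ terms has at most
$$\tfrac43\,t\,(t-1)$$
irreducible factors with three or more terms, counted with multiplicities.
\end{thm}

Binomial factors must be left out, again because of $y^m-x^m$. J.F.~Ritt~\cite{Ritt} proved that an exponential sum is a product of finitely many simple sums (those whose frequencies have commensurable differences) and finitely many irreducible ones. Theorem~\ref{thm-factors} makes the second number uniform in the frequencies.

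\begin{cor}\label{cor-ritt}
A non-zero sum $a_0e^{\lambda_0z}+\cdots+a_te^{\lambda_tz}$, with $a_j,\lambda_j\in\C$, has at most $\frac43t(t-1)$ irreducible factors in Ritt's factorization.
\end{cor}

All these results rest on the inequality of Brownawell--Masser and Voloch for vanishing sums (Theorem~\ref{thm-BM} below). Its use for fewnomials goes back at least to U.~Zannier's work on composite polynomials~\cite{Zannier07}; see~\cite{FMZ,AS} for related results on the shape of factors. For Theorems~\ref{thm-roots} and~\ref{thm-sharp} we eliminate the coefficients through a Vandermonde determinant, as in~\cite{AK}, and apply the inequality to its expansion. The main task is to control the vanishing subsums. We do so by ordering the roots with a real linear combination of valuations, which plays the role of the order of $\R$.

\bigskip

The same argument works over $\Q$ if one grants the arithmetic version of that inequality, with any constant. We write $h$ for the absolute logarithmic Weil height.

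\begin{conj}\label{conj}
For each $m$ there is a constant $c(m)$ with the following property. Let $L$ be a number field of discriminant $D_L$, let $S$ be a finite set of primes of $L$, and let $u_1,\ldots,u_m$ be $S$-units with sum zero and no vanishing proper non-empty subsum. Then, for all $i,j$,
$$h(u_i/u_j)\leq c(m)\left(1+\frac{\log|D_L|+\sum_{\mathfrak p\in S}\log N\mathfrak p}{[L:\Q]}\right).$$
\end{conj}

For $m=3$ this is a weak form of the uniform $abc$ conjecture~\cite{GS}, and for $L=\Q$ it is a weak form of the conjecture in~\cite{BB}.

\begin{thm}\label{thm-nf}
Let $t\geq1$.
\begin{description}
\item[(a)] Assume Conjecture~\ref{conj}. There is a constant $C_t$ such that $$A(t,d,\Q)\leq C_t\,d^2\log^4(3d)\quad\mbox{for all } d.$$ If a polynomial in $\Qb[y]$ has $t+1$ terms and all its gaps exceed this number, then it has at most $t$ pairwise non-proportional non-zero roots of degree at most $d$.
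\item[(b)] Unconditionally, for each finitely generated group $\Gamma\subset\Qb^\ast$ there is a number $G$ such that every polynomial in $\Qb[y]$ with $t+1$ terms and all gaps larger than $G$ has at most $t$ pairwise non-proportional roots in $\Gamma$.
\end{description}
\end{thm}

There are $O(d^4)$ roots of unity of degree at most $d^2$, so part~{\bf(a)} would replace~(\ref{eq-lenstra}) by $O_t(d^6\log^4(3d))$. In the opposite direction we have the following examples.

\begin{prop}\label{prop-lower}
Let $K=k(x_1,\ldots,x_n)$ and $t\geq2$.
\begin{description}
\item[(a)] The bound $t$ of Theorem~\ref{thm-sharp} is attained with $d=1$ and arbitrarily large gaps.
\item[(b)] For $d=2g+1\geq3$, some trinomial with gaps $g$ and $g+1$ has $d$ pairwise non-proportional roots of degree at most $d$.
\item[(c)] $A(t,1,K)\geq2t-1$, and some polynomial in two variables with at most $t+1$ terms has $2t-3$ irreducible trinomial factors.
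\end{description}
\end{prop}

Thus the best exponent of $d$ in Theorems~\ref{thm-roots} and~\ref{thm-sharp} lies between $1$ and $2$, and the best bound in Theorem~\ref{thm-factors} lies between $2t-3$ and $\frac43t(t-1)$. We have not been able to remove the factor $2^d$ from~(\ref{eq-lenstra}) unconditionally, nor to make Theorem~\ref{thm-roots} polynomial in $t$. The question of~\cite{AK} on the growth in $t$ over a fixed $p$-adic field is not treated here.

\section{Generalized Vandermonde determinants}\label{sec-vander}

In this section $\Omega$ is a field of characteristic zero, and $h:\Omega^\ast\to\R_{\geq0}$ satisfies
$$h(uv)\leq h(u)+h(v)\quad\mbox{and}\quad h(u^m)=|m|\,h(u)\ \mbox{ for } m\in\Z.$$
We call $h(r/s)$ the {\em distance} between $r$ and $s$, and say that they are {\em proportional} if it is zero. We fix a subgroup $U\subset\Omega^\ast$ that contains $-1$ and on which $h$ vanishes. We also fix $t\geq1$ and put $T=t+1$.

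A vanishing sum of elements of $\Omega^\ast$ is {\em minimal} if no proper non-empty subsum vanishes. Every vanishing sum can be partitioned into minimal ones.

\begin{defn}\label{def-tame}
Let $\Lambda\geq1$. A set $R\subset\Omega^\ast$ is {\em $\Lambda$-tame} if the following holds for all $r_0,\ldots,r_t\in R$, not necessarily distinct. Consider any minimal vanishing sum of at most $T!$ elements of the group generated by $U$ and the quotients $r_i/r_j$. Then any two of its terms are at distance at most $\Lambda\max_{i,j}h(r_i/r_j)$.
\end{defn}

The first lemma puts an order on a finite set without collapsing any distance.

\begin{lemma}\label{lem-phi}
Let $r_0,\ldots,r_m\in\Omega^\ast$ with $m\leq t$. There is a homomorphism $\phi:\Omega^\ast\to\R$ such that $|\phi|\leq h$ and
$$|\phi(r_i/r_j)|\geq T^{-4}\,h(r_i/r_j)\quad\mbox{for all } i,j.$$
\end{lemma}
\begin{proof}
Let $u_1,\ldots,u_s$ be the quotients $r_i/r_j$ with $i<j$ and $h(r_i/r_j)>0$. Then $s\leq T^2/2$, and we may assume $s\geq1$. The function $h$ induces a seminorm on $\Omega^\ast\otimes\Q$, so the Hahn--Banach theorem gives homomorphisms $\phi_l:\Omega^\ast\to\R$ with $|\phi_l|\leq h$ and $\phi_l(u_l)=h(u_l)$. Take
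$$\phi=\frac1s\sum_{l=1}^s\lambda_l\phi_l,$$
where the $\lambda_l$ are independent and uniform in $[-1,1]$. As a function of $\lambda_l$, the value $\phi(u_l)$ is affine with slope $h(u_l)/s$. Hence $|\phi(u_l)|<T^{-4}h(u_l)$ has probability at most $sT^{-4}$. Since $s^2T^{-4}<1$, some choice avoids all $s$ events.
\end{proof}

Once the rows are ordered by $\phi$, a vanishing determinant still vanishes after the entries far from the diagonal have been erased.

\begin{lemma}\label{lem-erase}
Let $R$ be $\Lambda$-tame, let $r_0,\ldots,r_m\in R$ with $1\leq m\leq t$, and suppose that $H=\max h(r_i/r_j)>0$. Let $\phi:\Omega^\ast\to\R$ be a homomorphism with $|\phi|\leq h$, and let $\alpha_0<\cdots<\alpha_m$ be integers. For $1\leq p,q\leq m$ put
$$\delta_p=\phi(r_p/r_{p-1}),\qquad g_q=\alpha_q-\alpha_{q-1},$$
and assume that all $\delta_p\geq0$. Let $\tau\geq\Lambda H$ be such that no product $\delta_pg_q$ lies in $(\tau,T^3\tau]$, and call $(p,q)$ {\em large} if $\delta_pg_q>\tau$.

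Let $M=(b_{ij}r_i^{\alpha_j})_{0\leq i,j\leq m}$ with $b_{ij}\in U\cup\{0\}$. Let $M'$ be obtained by replacing with zero each entry $(i,j)$ such that
$$i<p\leq q\leq j\quad\mbox{or}\quad j<q\leq p\leq i\quad\mbox{for some large }(p,q).$$
If $\det M=0$, then $\det M'=0$.
\end{lemma}
\begin{proof}
For a permutation $\sigma$ of $\{0,\ldots,m\}$ put $u_\sigma=\prod_i(r_i/r_0)^{\alpha_{\sigma(i)}}$. Up to a power of $r_0$, the expansion of $\det M$ is $\sum_\sigma c_\sigma u_\sigma$ with $c_\sigma\in U\cup\{0\}$. From $\phi(r_i/r_0)=\sum_{p\leq i}\delta_p$ and $\alpha_j=\alpha_0+\sum_{q\leq j}g_q$ we get
$$\phi(u_{\rm id}/u_\sigma)=\sum_{p,q=1}^m n_{pq}(\sigma)\,\delta_p\,g_q,$$
where $n_{pq}(\sigma)=m+1-\max(p,q)-\#\{i\geq p:\sigma(i)\geq q\}$. Equivalently,
$$n_{pq}(\sigma)=\begin{cases}
\#\{i<p:\sigma(i)\geq q\}&\mbox{if } p\leq q,\\
\#\{i\geq p:\sigma(i)<q\}&\mbox{if } p\geq q.
\end{cases}$$
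So $0\leq n_{pq}(\sigma)\leq m$, and $\sigma$ avoids the erased entries exactly when $n_{pq}(\sigma)=0$ for all large $(p,q)$.

If $\sigma$ avoids them, then $\phi(u_{\rm id}/u_\sigma)\leq m^3\tau$. If $\sigma'$ does not, then $\phi(u_{\rm id}/u_{\sigma'})>T^3\tau\geq(m^3+1)\tau$. Therefore $h(u_\sigma/u_{\sigma'})>\tau\geq\Lambda H$. Partition the non-zero terms of $\sum c_\sigma u_\sigma$ into minimal vanishing sums. By tameness, none of these contains permutations of both kinds. Hence the terms of the first kind add up to zero, which means that $\det M'=0$.
\end{proof}

\begin{prop}\label{prop-gaps}
Let $f\in\Omega[y]$ have $t+1$ terms and all its gaps larger than $T^{3t^2+5}\Lambda$. Let $R$ be a $\Lambda$-tame set of pairwise non-proportional roots of $f$. Then $|R|\leq t$. If $\Q^\ast\subset U$, the multiplicities of the elements of $R$ add up to at most $t$.
\end{prop}
\begin{proof}
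Suppose otherwise. Take a list $r_0,\ldots,r_t$ of elements of $R$, which are distinct for the first assertion, and are repeated at most as often as their multiplicities for the second. Choose $\phi$ by Lemma~\ref{lem-phi} and reorder the list so that $\phi(r_0)\leq\cdots\leq\phi(r_t)$. Different roots have different values of $\phi$, so the indices split into {\em runs} of consecutive equal roots.

Let $\alpha_0<\cdots<\alpha_t$ be the exponents of $f$. Put $b_{ij}=\alpha_j^{e_i}$, where $e_i=0,1,\ldots$ is the position of $i$ in its run and $0^0=1$. The polynomial $(y\,d/dy)^{e_i}f$ vanishes at $r_i$, so $\det(b_{ij}r_i^{\alpha_j})=0$. Moreover, the diagonal block of $(b_{ij})$ attached to each run is an ordinary Vandermonde matrix, hence non-singular. This contradicts the following claim.

\smallskip\noindent
{\em Claim.} Let $I$ be an interval of indices that is a union of runs. Let $(b_{ij})_{i,j\in I}$ be any matrix over $U\cup\{0\}$ whose diagonal blocks attached to the runs are non-singular. Then $\det(b_{ij}r_i^{\alpha_j})_{i,j\in I}\neq0$.

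\smallskip\noindent
We use induction on the number of runs. For a single run, the determinant is $\det(b_{ij})$ times a power of the root. Suppose that there are several runs and that the determinant is zero. We use the notation of Lemma~\ref{lem-erase} for the rows and columns in $I$. In particular $H>0$ is the diameter of $\{r_i:i\in I\}$.

There are at most $t^2$ products $\delta_pg_q$, so one of the values $\tau=T^{3l}\Lambda H$ with $0\leq l\leq t^2$ satisfies the hypothesis of that lemma. By the choice of $\phi$, the $\delta_p$ add up to at least $T^{-4}H$, so some $\delta_p$ is at least $T^{-5}H$. For this $p$,
$$\delta_p\,g_p>T^{3t^2}\Lambda H\geq\tau.$$
Thus $(p,p)$ is large, and $M'$ is block diagonal, with one block on the indices $<p$ and one on the indices $\geq p$. Both are unions of runs because $\delta_p>0$. An entry $(i,j)$ is erased only if $\phi(r_i)\neq\phi(r_j)$, so the diagonal blocks attached to the runs are unchanged. By induction both blocks of $M'$ are non-singular, contrary to Lemma~\ref{lem-erase}.
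\end{proof}

When some gaps are small the determinant may well vanish, and we have to choose the $t+1$ roots with care.

\begin{prop}\label{prop-count}
Let $R$ be a $\Lambda$-tame set of pairwise non-proportional roots of a non-zero polynomial in $\Omega[y]$ with at most $t+1$ terms. Then $|R|\leq T^{15t+1}\Lambda$.
\end{prop}
\begin{proof}
For $0\leq m\leq t$, let $N_m$ be the largest number of roots in $R$ of a non-zero polynomial with at most $m+1$ terms. Put $W=T^{12t+1}\Lambda$. We prove that
\begin{equation}\label{eq-rec}
N_m\leq\max\big(2T\,N_{m-1},\ 2^T\,T\,W\big)\quad\mbox{for } 1\leq m\leq t.
\end{equation}
Since $N_0=0$ and $T\geq2$, this gives $|R|=N_t\leq(2T)^{t-1}2^TTW\leq T^{15t+1}\Lambda$.

Suppose that~(\ref{eq-rec}) fails. Then some $f=\sum_{j=0}^ma_jy^{\alpha_j}$, with $\alpha_0<\cdots<\alpha_m$ and all $a_j\neq0$, vanishes on a set $X\subset R$ of size $N$ larger than both numbers on the right. Put $D=\alpha_m-\alpha_0$ and $\nu=\lceil N/(2T)\rceil$. We have
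$$D\geq N>4T\Lambda,\qquad \nu\geq2,\qquad \nu>N_{m-1}.$$
Among the subsets of $X$ with $\nu$ elements, let $Y$ be one of least diameter, and let $\rho>0$ be this diameter. Since $\nu>N_{m-1}$, the $m$ vectors $(s^{\alpha_j})_{s\in Y}$, $0\leq j<m$, are linearly independent. So there are $s_1,\ldots,s_m\in Y$ such that $(s_i^{\alpha_j})$ has rank $m$. The kernel of this matrix is spanned by $(a_0,\ldots,a_m)$, and therefore
\begin{equation}\label{eq-det}
\det\left(\begin{array}{ccc}
y^{\alpha_0}&\cdots&y^{\alpha_m}\\
s_1^{\alpha_0}&\cdots&s_1^{\alpha_m}\\
\vdots&&\vdots\\
s_m^{\alpha_0}&\cdots&s_m^{\alpha_m}
\end{array}\right)=c\,f(y)\quad\mbox{for some } c\in\Omega^\ast.
\end{equation}

\smallskip\noindent
{\em Step 1: few roots are far from $Y$.}
Call $r\in X$ {\em far} if $E=h(r/s_1)$ exceeds $2T^2\rho$. Fix $q$ with $\alpha_q-\alpha_{q-1}\geq D/m$. Put $y=r$ in~(\ref{eq-det}), for a far root $r$. After division by a power of $s_1$ we obtain a vanishing sum of the terms
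$$u_\sigma=\pm(r/s_1)^{\alpha_{\sigma(0)}}\prod_{i=1}^m(s_i/s_1)^{\alpha_{\sigma(i)}}.$$
If $\sigma(0)<q\leq\sigma'(0)$, then
$$h(u_{\sigma'}/u_\sigma)\geq\frac{DE}{m}-mD\rho\geq\frac{DE}{2m}>2\Lambda E.$$
The set $\{r,s_1,\ldots,s_m\}$ has diameter at most $2E$, so by tameness $u_\sigma$ and $u_{\sigma'}$ do not lie in a common minimal vanishing subsum. Hence the terms with $\sigma(0)\geq q$ add up to zero. This says that $r$ is a root of $\sum_{j\geq q}a_jy^{\alpha_j}$, which has at most $m$ terms. So there are at most $N_{m-1}\leq\nu-1$ far roots.

\smallskip\noindent
{\em Step 2: choice of $m+1$ roots.}
Call an interval $J\subset\{0,\ldots,m\}$ {\em short} if $\alpha_{\max J}-\alpha_{\min J}\leq W$. We choose $r_0,\ldots,r_m\in X$, one at a time, so that
\begin{itemize}
\item no $r_i$ is far, and $h(r_i/r_j)\geq\rho/2$ for $i\neq j$;
\item $\det(r_i^{\alpha_j})_{i\in I,\,j\in J}\neq0$ for every short interval $J$ and every set of indices $I$ with $|I|=|J|$.
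\end{itemize}
By the minimality of $\rho$, an open ball of radius $\rho/2$ contains at most $\nu-1$ points of $X$. Together with Step~1, this shows that the first condition excludes at most $T(\nu-1)<N/2$ candidates at each stage.

The second condition involves at most $2^tT$ new minors at each stage. Each is a polynomial in the new root, whose leading coefficient is, up to sign, $1$ or a minor already known to be non-zero. So each has at most $W$ non-zero roots, and at most $2^tTW<N/2$ further candidates are excluded. The choice is therefore possible.

\smallskip\noindent
{\em Step 3: contradiction.}
Choose $\phi$ by Lemma~\ref{lem-phi} and order the $r_i$ by increasing values of $\phi$. This preserves both conditions. The diameter $H$ of $\{r_0,\ldots,r_m\}$ is at most $4T^2\rho$, so in the notation of Lemma~\ref{lem-erase},
$$H\geq\delta_p\geq T^{-4}\rho/2\geq T^{-9}H\quad\mbox{for all } p.$$
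As $f$ has only $m$ gaps, there is $G=T^{12l}\Lambda$, with $0\leq l\leq m$, such that no gap lies in $(G,T^{12}G]$. Put $\tau=GH$. If $g_q\leq G$ then $\delta_pg_q\leq\tau$, and otherwise $\delta_pg_q>T^3\tau$.

The matrix $M=(r_i^{\alpha_j})$ is singular because the $r_i$ are roots of $f$, so $\det M'=0$ by Lemma~\ref{lem-erase}. The erased entries are exactly those whose row and column indices are separated by a gap larger than $G$. Hence $\det M'$ is a product of minors of $M$ on intervals in which all gaps are at most $G$. These intervals are short, since $mG\leq W$. By Step~2 the product is not zero. This contradiction proves~(\ref{eq-rec}).
\end{proof}

\section{Function fields}\label{sec-ff}

Let $L$ be the function field of a smooth projective curve over $k$. The degree $\deg_L(u)$ of $u\in L^\ast$ is its number of poles, counted with multiplicities. The following inequality is due to Brownawell--Masser~\cite{BM} and Voloch~\cite{Voloch}; see also~\cite{Zannier93}.

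\begin{thm}\label{thm-BM}
Let $g$ be the genus of the curve and let $S$ be a finite set of its points. If $u_1+\cdots+u_m=0$ is a minimal vanishing sum of elements of $L^\ast$ with no zeros or poles outside $S$, then for all $i,j$,
$$\deg_L(u_i/u_j)\leq\binom{m-1}{2}\max(0,\,2g-2+|S|).$$
\end{thm}

Let $K=k(x)$. We apply Section~\ref{sec-vander} with $\Omega=\Kb$, $U=k^\ast$ and $h(u)=\deg_L(u)/[L:K]$, where $L$ is any finite extension of $K$ containing $u$. Note that $h(u)=0$ if and only if $u\in k^\ast$, so the two notions of proportionality agree.

\begin{lemma}\label{lem-tame}
The set of elements of $\Kb^\ast$ of degree at most $d$ over $K=k(x)$ is $\Lambda$-tame for $\Lambda=T^{2t+1}d^2$.
\end{lemma}
\begin{proof}
For a finite extension $L/K$ of genus $g$, with ramification indices $e_v$, put
$$\ram(L)=\frac{2g-2}{[L:K]}+2=\sum_v\frac{e_v}{[L:K]}\Big(1-\frac1{e_v}\Big),$$
where the equality is the Riemann--Hurwitz formula. In a compositum $L_1L_2$, the ramification index of a place is at most the product of the indices $e_1,e_2$ of the places below it, and $1-1/(e_1e_2)\leq(1-1/e_1)+(1-1/e_2)$. Summing over the places of $L_1L_2$ gives
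$$\ram(L_1L_2)\leq\ram(L_1)+\ram(L_2).$$
If $u\notin k$ has degree $e$ over $K$, then by Riemann's inequality the genus of $k(x,u)$ is at most $(e-1)(e\,h(u)-1)$. Hence $\ram(K(u))\leq2(e-1)h(u)$, and this also holds for $u\in k^\ast$.

Now let $r_0,\ldots,r_t$ have degree at most $d$, and put $H=\max h(r_i/r_j)$. Let $L=K(r_1/r_0,\ldots,r_t/r_0)$, and let $S$ be the set of zeros and poles of these $t$ generators. Each generator has degree at most $d^2$ over $K$, so
$$\frac{2g-2+|S|}{[L:K]}\leq\ram(L)+\frac{|S|}{[L:K]}\leq2t(d^2-1)H+2tH=2td^2H.$$
By Theorem~\ref{thm-BM}, two terms of a sum as in Definition~\ref{def-tame} are at distance at most $(T!)^2td^2H\leq T^{2t+1}d^2H$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-roots} and~\ref{thm-sharp}]
Let $R$ be a set of pairwise non-proportional roots of degree at most $d$ over $K=k(x_1,\ldots,x_n)$. We first reduce to $n=1$. For distinct $r,s\in R$, some partial derivative of $r/s$ is not zero. Since $R$ is finite and $k$ is infinite, a linear change of variables ensures that $\partial(r/s)/\partial x_1\neq0$ for all such pairs. Let $k'$ be the algebraic closure of $k(x_2,\ldots,x_n)$ in $\Kb$. Then no quotient $r/s$ lies in $k'$, and the elements of $R$ have degree at most $d$ over $k'(x_1)$.

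By Lemma~\ref{lem-tame} over $k'$, the set $R$ is $T^{2t+1}d^2$-tame. Proposition~\ref{prop-count} gives $|R|\leq T^{17t+2}d^2\leq T^{19t}d^2$, which is Theorem~\ref{thm-roots}. Since $3t^2+2t+6\leq11t^2$, Proposition~\ref{prop-gaps} gives Theorem~\ref{thm-sharp}.
\end{proof}

We turn to Theorem~\ref{thm-factors}, for which it is convenient to work with Laurent polynomials. Since $k$ is algebraically closed, a Laurent polynomial with collinear exponents is a monomial times a product of binomials. So an irreducible one has three or more terms if and only if its Newton polytope has dimension at least two. We then call it {\em thick}.

For a non-zero $P\in k[x^{\pm1},y^{\pm1}]$, let $w(P)$ be the difference between its largest and smallest exponents of $y$. This width is additive under products.

\begin{lemma}\label{lem-split}
Let $f\in k[x^{\pm1},y^{\pm1}]$ have $t+1$ terms, and suppose that $P^\mu$ divides $f$, where $P$ is irreducible and thick and $\mu\geq1$. Then the terms of $f$ can be grouped as $f=f_1+\cdots+f_s$ in such a way that $P^\mu$ divides each $f_l$ and
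$$w(f_1)+\cdots+w(f_s)\leq t(t-1)\,w(P).$$
\end{lemma}
\begin{proof}
Let $\Delta$ be the Newton polygon of $P$, let $L$ be the function field of the curve $P=0$, let $g$ be its genus, and let $S$ be the set of zeros and poles of $x$ and $y$. By Baker's inequality (see~\cite{Beelen}), $g$ is at most the number of interior lattice points of $\Delta$. By the Newton--Puiseux construction, $|S|$ is at most the number of boundary lattice points. Pick's formula therefore gives
\begin{equation}\label{eq-chi}
2g-2+|S|\leq2\Area(\Delta).
\end{equation}
The degree of $x^ay^b$ on the curve is the length of the image of $\Delta$ under $(i,j)\mapsto bi-aj$. Indeed, for $(a,b)=(1,0)$ this says that $[L:k(x)]=w(P)$, and the general case follows by a monomial change of coordinates and by taking powers. For $b\neq0$, it follows that $\Delta$ lies in a parallelogram of area $\deg_L(x^ay^b)\,w(P)/|b|$. Thus, for all $a,b$,
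\begin{equation}\label{eq-area}
|b|\,\Area(\Delta)\leq\deg_L(x^ay^b)\,w(P).
\end{equation}

Regard the $t+1$ monomials of $f$ as a family of non-zero vectors of the $k$-vector space $L$. A {\em circuit} is a minimal linearly dependent subfamily. We use the decomposition of this family into its connected components, in the sense of matroids~\cite[Ch.~4]{Oxley}: two different members belong to the same component exactly when some circuit contains both, and the spans of the components are in direct sum. Let $f=f_1+\cdots+f_s$ be the corresponding grouping, and let $m_l$ be the number of terms of $f_l$.

A circuit gives a minimal vanishing sum. So if $x^ay^b$ is the quotient of two monomials of $f_l$, then Theorem~\ref{thm-BM} and~(\ref{eq-chi}) show that
$$\deg_L(x^ay^b)\leq(m_l-1)(m_l-2)\Area(\Delta).$$
By~(\ref{eq-area}) we get $w(f_l)\leq(m_l-1)(m_l-2)\,w(P)$. Since $m_l-2\leq t-1$ and $\sum(m_l-1)\leq t$, the stated inequality follows.

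Finally let $\theta=y\,\partial/\partial y$. If $P$ divided $\theta P$, a comparison of Newton polygons would make the quotient constant, and then $w(P)=0$, which is not the case. Consequently $P^\mu$ divides a Laurent polynomial $F$ if and only if $\theta^eF=0$ in $L$ for $0\leq e<\mu$. Now $\theta^ef_l$ lies in the span of the $l$-th component. As these spans are in direct sum, $\theta^ef=0$ in $L$ implies $\theta^ef_l=0$ in $L$ for every $l$. Hence $P^\mu$ divides $f_l$.
\end{proof}

The grouping depends on $P$. We get around this by cutting $f$ at a random exponent of $y$.

\begin{proof}[Proof of Theorem~\ref{thm-factors}]
First let $f\in k[x^{\pm1},y^{\pm1}]$ have exactly $t+1$ terms. We use induction on $t$. If $w(f)=0$, and in particular if $t=0$, there are no thick factors. Otherwise, let $c$ be uniformly distributed between the smallest and the largest exponent of $y$ in $f$. Almost surely $c\notin\Z$. Write $f=f_-+f_+$, where $f_-$ and $f_+$ collect the terms whose exponent of $y$ is below and above $c$. Both are non-zero.

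Let $P$ be a thick factor of multiplicity $\mu_P$, and say that $P$ is {\em lost} if $P^{\mu_P}$ does not divide both $f_-$ and $f_+$. In that case $c$ separates two terms of one of the polynomials $f_l$ of Lemma~\ref{lem-split}. This has probability at most $t(t-1)\,w(P)/w(f)$. Since $\sum_P\mu_P\,w(P)\leq w(f)$, the expected total multiplicity of the lost factors is at most $t(t-1)$.

Fix a non-integer $c$ for which this total is at most $t(t-1)$. One of $f_-$, $f_+$ has $t'+1$ terms with $t'\leq(t-1)/2$, and it is divisible by $P^{\mu_P}$ for every thick factor $P$ that is not lost. By induction, the number of thick factors of $f$ is at most
$$t(t-1)+\tfrac43\,t'(t'-1)\leq t(t-1)+\tfrac13\,t(t-1)=\tfrac43\,t(t-1).$$

Now let $n\geq3$. Consider the map $\Z^n\to\Z^2$ given by a matrix $(I_2\,|\,B)$. The $2\times2$ minors of this matrix are linearly independent polynomials in the entries of $B$. So, for a suitable integer matrix $B$, the Newton polytope of every thick factor of $f$ has a two-dimensional image. After a monomial change of coordinates we may take $B=0$.

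Let $k'$ be an algebraic closure of $k(x_3,\ldots,x_n)$. Each thick factor $P$ of $f$ remains irreducible in $k(x_3,\ldots,x_n)[x_1^{\pm1},x_2^{\pm1}]$. Its irreducible factors over $k'$ are therefore conjugate, so their Newton polygons are translates of one another. The sum of these polygons is two-dimensional, hence so is each of them. It follows that $f$ has at least as many thick factors in $k'[x_1^{\pm1},x_2^{\pm1}]$ as it had originally. It has at most $t+1$ terms in that ring, and the first case applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ritt}]
The frequencies occurring in the sum and in its factors generate a free abelian group of finite rank. A basis of this group turns the factorization into one of a Laurent polynomial with at most $t+1$ terms. A sum of two exponentials is a difference of two squares, so it is never irreducible in Ritt's sense. Hence every irreducible factor becomes a thick one, and Theorem~\ref{thm-factors} applies.
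\end{proof}

\section{Number fields}\label{sec-nf}

We apply Section~\ref{sec-vander} with $\Omega=\Qb$, $U=\{\pm1\}$ and the Weil height $h$. By Kronecker's theorem, $h$ vanishes exactly on the roots of unity.

\begin{proof}[Proof of Theorem~\ref{thm-nf}]
By Propositions~\ref{prop-gaps} and~\ref{prop-count}, it is enough to check tameness. Let $r_0,\ldots,r_t$ be as in Definition~\ref{def-tame}, and put $H=\max h(r_i/r_j)$. If $H=0$ there is nothing to check, so assume $H>0$.

\smallskip\noindent
{\bf (a)} Suppose that the $r_i$ have degree at most $d$. For a number field $L$ put $\delta(L)=\log|D_L|/[L:\Q]$. This quantity is subadditive under composita. Mahler's inequality for discriminants~\cite{Mahler} gives $\delta(\Q(u))\leq\log e+2(e-1)h(u)$ when $u$ has degree $e$.

Let $L=\Q(r_1/r_0,\ldots,r_t/r_0)$, and let $S$ be the set of primes at which one of these generators is not a unit. Each generator has degree at most $d^2$, so
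$$1+\delta(L)+\frac{\sum_{\mathfrak p\in S}\log N\mathfrak p}{[L:\Q]}\leq1+2t\log d+2t(d^2-1)H+2tH.$$
By Dobrowolski's theorem~\cite{Dobrowolski}, $H\geq c\,d^{-2}\log^{-3}(3d)$ for an absolute constant $c>0$. The right-hand side is therefore $O(t\,d^2\log^4(3d)\,H)$. Conjecture~\ref{conj}, for $m\leq T!$, now shows that the non-zero algebraic numbers of degree at most $d$ form a $\Lambda$-tame set with $\Lambda=O_t(d^2\log^4(3d))$.

\smallskip\noindent
{\bf (b)} We may assume that $-1\in\Gamma$. By the finiteness theorem for unit equations~\cite{Evertse}, up to a common factor there are only finitely many minimal vanishing sums of at most $T!$ elements of $\Gamma$. So the distance between two terms of such a sum is bounded in terms of $\Gamma$ and $t$. Since $\Gamma$ lies in a number field, Northcott's theorem bounds $H$ from below by a positive number that depends only on $\Gamma$. Hence $\Gamma$ is $\Lambda$-tame for some $\Lambda$.
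\end{proof}

\section{Lower bounds}\label{sec-lower}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Write $x=x_1$.

\smallskip\noindent
{\bf (a)} For any $G\geq1$, the polynomial $\prod_{i=1}^t\big(y^G-(x+i)^G\big)$ has $t+1$ terms in $y$, and all its gaps are equal to $G$. Its roots $x+1,\ldots,x+t$ are pairwise non-proportional.

\smallskip\noindent
{\bf (b)} The trinomial $y^{2g+1}+y^g+x$ is irreducible over $K$, so it has $2g+1$ distinct roots, and they are transcendental over $k$. If $r$ and $cr$ are both roots, with $c\in k^\ast$, then
$$(c^{2g+1}-1)\,r^{g+1}+c^g-1=0.$$
This forces $c^{2g+1}=c^g=1$, and so $c=1$.

\smallskip\noindent
{\bf (c)} For odd $m$ consider the classical product
$$F(y,a,b)=\prod_{\zeta^m=1}\big(y-\zeta a-\zeta^{-1}b\big).$$
It is homogeneous of degree $m$ and invariant under $(a,b)\mapsto(\zeta a,\zeta^{-1}b)$. Its monomials are therefore among $a^m$, $b^m$ and $y^{m-2i}(ab)^i$ with $0\leq i\leq(m-1)/2$.

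For $m=2t-1$, the polynomial $F(y,x,1)$ has at most $t+1$ terms in $y$. Its $m$ roots $\zeta x+\zeta^{-1}$ are pairwise non-proportional because $m$ is odd. For $m=2t-3$, the polynomial $F(1,a,b)$ has at most $t+1$ terms and is a product of $m$ linear trinomials.
\end{proof}

\end{document}
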